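\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ow}{\mathcal{O}_{\mathrm{w}}}
\newcommand{\Step}[1]{\medskip\noindent{\sc Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Effective multipoles: full range and sharp rate]{Effective multipoles in random media:\\ the full range and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The far field of a neutral, localized charge in a random medium is known to have an effective dipole and quadrupole. We determine how far this expansion goes. In every dimension $d\ge2$ the first $\lceil d/2\rceil$ multipoles are effective. They describe the field at distance $R$ with relative error $R^{-d/2}$, times $\log^{1/2}R$ if $d$ is even.

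More generally, we construct isomorphisms between the spaces of growing, and of decaying, harmonic functions and their homogenized counterparts. They cover $\lceil d/2\rceil$ consecutive orders, are given by a two-scale expansion with the above error, and preserve Green's pairing. The medium is assumed to satisfy a logarithmic Sobolev inequality, and non-symmetric systems are allowed. For a class of Gaussian media we prove that no two-scale expansion of finite order does better, whatever its coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Mathematical context}

This paper concerns the behavior at infinity of solutions of a divergence-form elliptic equation with random coefficients. Bella, Giunti and Otto \cite{BGO} compared the spaces $X_m$ of harmonic functions that grow at order $m$, and $Y_k$ of those that decay like a multipole of order $k$, with the same spaces for the homogenized operator. For $d>2$ and under a logarithmic Sobolev inequality, they identified two consecutive orders by means of a second-order two-scale expansion, compatibly with Green's pairing. The relative error at distance $R$ is $R^{-\beta}$, for any $\beta<\frac32$ if $d=3$ and any $\beta<2$ if $d\ge4$. They predicted, without proof, that more orders can be identified in higher dimension and that $\frac d2$ is a barrier for the rate. We prove both predictions and reach the endpoint.

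\medskip

The dipole was treated earlier in \cite{BGO15}. The multipole expansion has since been turned into artificial boundary conditions by Lu and Otto \cite{LO}, by Lu, Otto and Wang \cite{LOW}, and for correlated media by Clozeau and Wang \cite{CW}. These works stop at the quadrupole and lose an arbitrarily small power in the rate; \cite{LOW} points out that $d\ge5$ calls for correctors of higher order. In \cite[Theorem 2]{LO} a lower bound on a conditional variance shows, for one ensemble, that the exponent $\frac d2$ limits what can be computed from a bounded sample of the medium. Theorem \ref{T2}~ii) below is modeled on that statement.

\medskip

For a right-hand side that varies on a macroscopic scale, higher orders are well understood. Correctors up to order $\lceil\frac d2\rceil$ were constructed by Gu \cite{Gu}. Sharp estimates are due to Bella, Fehrman, Fischer and Otto \cite{BFFO} at second order and, for Gaussian ensembles, to Duerinckx and Otto \cite{DO} at all these orders. The resulting error in the energy norm has the same rate as ours, which is the size of the fluctuations of macroscopic observables \cite{GM,DO}. A localized source offers no separation of scales, however. Every scale between $1$ and $R$ contributes to the far field, and these contributions have to be summed without loss.

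\medskip

Our argument does not use the hierarchy of corrector equations. It starts from the operator $\en{L^{-1}}^{-1}$, where $L=-\nabla\cdot a\nabla$. Its study goes back to Conlon and Naddaf, Sigal, and Bourgain \cite{Bou}; see \cite{DLP} for an account. Duerinckx \cite{Due} proved for Gaussian ensembles that the averaged solution has an expansion to any order below $d$. Proposition \ref{P:symbol} is a version of his result under our assumptions, with a different proof, and it provides a differential operator $\bar L$ close to $\en{L^{-1}}^{-1}$. The operator $T=L^{-1}\bar L$ is then the identity up to a fluctuation, and the two-scale expansion becomes a Taylor expansion of the argument of $T$.

We construct harmonic functions by applying $T$ to dyadic pieces and subtracting harmonic functions of lower order, a device taken from Fischer and Otto \cite{FO} and from \cite{BGO}. From the literature we use the large-scale regularity theory, which originates in \cite{AL,AS}, in the form given in \cite{GNO1,GNO2,FO,BGO}. The fluctuation estimates follow the sensitivity calculus of \cite{MO,GNO2}.

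\section{The main result}\label{S:main}

Let $d\ge2$. We consider coefficient fields $a$ on $\R^d$, not necessarily symmetric, with
\[
|a(x)\xi|\le|\xi|,\qquad \int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_c^\infty(\R^d).
\]
Systems are allowed, but we use scalar notation. As in \cite{BGO}, the ensemble $\en\cdot$ is stationary and satisfies the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\en{F^2\log F^2}-\en{F^2}\log\en{F^2}\le K\Big\langle\sum_{z\in\mathbb Z^d}\Big(\int_{z+[0,1)^d}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2\Big\rangle .
\end{equation}
We write $a_\h$ for the homogenized coefficient, $L_\h=-\nabla\cdot a_\h\nabla$, and $L^*$, $L_\h^*$ for the transposed operators. Inverses are understood in the sense of Lax--Milgram.

\medskip

{\bf Notation.} We set $|y|_+=1+|y|$ and
\[
[F]_r(x)=\Big(\fint_{B_r(x)}|F|^2\Big)^{\frac12},\qquad [F]_r=[F]_r(0),\qquad [F](x)=[F]_1(x).
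\]
For a random variable, $\|F\|_p=\en{|F|^p}^{1/p}$, and $F=\Oh(t)$ means that $\|F\|_p\le C_pt$ for every $p<\infty$. Such bounds may be added and multiplied. Constants depend on $d$, $\lambda$, $K$, the size of the system, the orders involved, and fixed choices such as bases and cut-off functions. They never depend on a point or a scale.

\medskip

Harmonic functions are considered modulo constants. The space $X_m$ consists of the $a$-harmonic functions on $\R^d$ with $[\nabla u]_R=O(R^{m-1})$ as $R\uparrow\infty$, so that $X_0=\{0\}$. For $k\ge1$, the space $Y_k$ consists of the functions that are $a^*$-harmonic outside some ball and satisfy $(R^{-d}\int_{|x|>R}|\nabla v|^2)^{1/2}=O(R^{1-d-k})$. Green's pairing is
\[
(u,v)=-\int\nabla\zeta\cdot(v\,a\nabla u-u\,a^*\nabla v),
\]
where $\zeta$ is compactly supported and equals one on that ball. If $v=L^{*-1}\nabla\cdot g$ with $g$ compactly supported, then
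\begin{equation}\label{pair}
(u,v)=\int u\,L^*v=-\int g\cdot\nabla u .
\end{equation}

The same objects for $a_\h$ carry the index $\h$. Let $H_m$ be the space of $a_\h$-harmonic polynomials that are homogeneous of degree $m$. Let $Z_k$ be the span of the derivatives of order $k$ of the fundamental solution $G$ of $L_\h^*$. Then $X_m^\h=H_m\oplus X_{m-1}^\h$, $Y_k^\h=Z_k\oplus Y_{k+1}^\h$, and $(\cdot,\cdot)_\h$ puts $H_k$ and $Z_k$ in duality \cite[Lemma 8]{BGO}. We fix a basis $q_i\in H_{m_i}$ of $\bigoplus_{m\ge1}H_m$ and denote the dual basis by $v_{\h,i}\in Z_{m_i}$.

Beyond leading order, $L_\h$ has to be replaced by a constant-coefficient operator $\bar L$ that contains terms of higher order. Lemma \ref{L:const} attaches to $u_\h\in H_m$ a polynomial $\bar u=u_\h+(\text{terms of lower degree})$ with $\bar L\bar u=0$. It attaches to $v_\h\in Z_k$ a function $\bar v=v_\h+O(|x|^{1-d-k})$ with $\bar L^*\bar v=0$ away from the origin. Both maps are linear and deterministic. Finally we set
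\[
n=\Big\lceil\frac d2\Big\rceil,\qquad
\mu(R)=\begin{cases}R^{-d/2}&\text{for odd }d,\\ R^{-d/2}\log^{1/2}(1+R)&\text{for even }d.\end{cases}
\]

\begin{theorem}\label{T1}
Let $d\ge2$ and let $\en\cdot$ be stationary and satisfy \eqref{LSI}. There are stationary random vector fields $\Phi_\alpha$, $\Phi^*_\alpha$, $1\le|\alpha|\le n$, with $[\Phi_\alpha](0)+[\Phi_\alpha^*](0)=\Oh(1)$, for which the expansions
\[
\Phi f:=\sum_{1\le|\alpha|\le n}\Phi_\alpha\partial^\alpha f,\qquad \Phi^*f:=\sum_{1\le|\alpha|\le n}\Phi^*_\alpha\partial^\alpha f
\]
have the following properties.
\begin{itemize}
\item[i)] For every $m\ge1$ there is a random linear map $H_m\ni u_\h\mapsto u\in X_m$ such that, for $u_\h$ of unit norm and $|y|\ge2$,
\begin{equation}\label{mainX}
[\nabla u-\Phi\bar u](y)=\Oh\big(|y|^{m-1}\mu(|y|)\big).
\end{equation}
If $m\le n$, then $\nabla u=\Phi\bar u$.
\item[ii)] For every $k\ge1$ there is a random linear map $Z_k\ni v_\h\mapsto v\in Y_k$ such that, for $v_\h$ of unit norm and $|y|\ge2$,
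\begin{equation}\label{mainY}
[\nabla v-\Phi^*\bar v](y)=\Oh\big(|y|^{1-d-k}\mu(|y|)\big).
\end{equation}
\item[iii)] Let $1\le k\le m<k+\frac d2$. Almost surely, these maps induce isomorphisms
\[
X_m^\h/X_{k-1}^\h\cong X_m/X_{k-1},\qquad Y_k^\h/Y_{m+1}^\h\cong Y_k/Y_{m+1},
\]
and $(u,v)=(u_\h,v_\h)_\h$ for $u_\h\in H_k\oplus\dots\oplus H_m$ and $v_\h\in Z_k\oplus\dots\oplus Z_m$.
\end{itemize}
\end{theorem}

Some comments are in order. By the Borel--Cantelli lemma, \eqref{mainX} and \eqref{mainY} give almost surely a relative error $o(|y|^{-\beta})$ for every $\beta<\frac d2$. Since $\beta=n-1$ is admissible, Proposition \ref{P:shelf}~d) shows that the estimates determine $u$ modulo $X_{m-n}$ (for $m\ge n$) and $v$ modulo $Y_{k+n}$. Thus the isomorphisms are defined by the expansion itself.

For $d=3,4$ we have, in terms of the usual first and second-order correctors,
\begin{equation}\label{usual}
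\Phi f=(e_i+\nabla\phi_i)\partial_if+(\phi_ie_j+\nabla\psi_{ij})\partial_{ij}f,
\end{equation}
see Remark \ref{R:usual}. This is the gradient of the expansion in \cite{BGO} without the term $\psi_{ij}\nabla\partial_{ij}f$, which is not stationary and is of the size of the error. In these dimensions Theorem \ref{T1} improves \cite[Theorems 1 and 2]{BGO} to the endpoint rate. For $d\ge5$ it also enlarges the range from $m-k\le1$ to $m-k<\frac d2$, and the exponent from any $\beta<2$ to $\frac d2$. We make no attempt to optimize the stochastic integrability.

For a localized charge, the theorem has the following consequence.

\begin{corollary}\label{C:multi}
Let $g$ be supported in $B_1$ with $\|g\|_{L^2}\le1$, and let $V=L^{*-1}\nabla\cdot g$. Define the intrinsic moments $\xi_i=-\int g\cdot\Phi\bar q_i$ for $m_i\le n$. Then for $|y|\ge2$
\[
\Big[\nabla V-\sum_{m_i\le n}\xi_i\,\Phi^*\bar v_i\Big](y)=\Oh\big(|y|^{-d}\mu(|y|)\big).
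\]
\end{corollary}

So the first $n$ multipoles are obtained from the stationary correctors near $0$ and near $y$.

Sharpness cannot hold for every ensemble, since a constant coefficient satisfies \eqref{LSI}. We prove it for the scalar Gaussian media
\begin{equation}\label{gauss}
a=a_0(c_0*\omega)\,\mathrm{Id}.
\end{equation}
Here $\omega$ is white noise, $c_0\in C_c^\infty(B_1)$ is radial with $\int c_0=1$, and $a_0\in C^1(\R)$ takes values in $[\lambda,1]$ and has a bounded, strictly positive derivative. These ensembles satisfy \eqref{LSI} by the Gaussian logarithmic Sobolev inequality. They are isotropic, which implies $\bar u=u_\h$.

\begin{theorem}\label{T2}
Let $d\ge2$ and let $a$ be given by \eqref{gauss}.
\begin{itemize}
\item[i)] Let $N\ge n$. Almost surely, there are no vector fields $\Psi_\alpha\in L^2_{\rm loc}$, $1\le|\alpha|\le N$, with the following property: for all $m\le N+1$ and $u_\h\in H_m$ there is $u'\in X_m$ such that, as $R\uparrow\infty$,
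\[
R^{1-m}\nabla u'(R\,\cdot)\rightharpoonup\nabla u_\h\quad\text{and}\quad
\Big[\nabla u'-\sum_\alpha\Psi_\alpha\partial^\alpha u_\h\Big]_R=o\big(R^{m-1}\mu(R)\big).
\]
\item[ii)] Let $g\in L^2(B_1)$ be deterministic with $\int g\ne0$, let $V=L^{-1}\nabla\cdot g$ and $F_y=\int g(\cdot-y)\cdot\nabla V$. Let $\mathcal F_y$ be the $\sigma$-algebra generated by $a$ outside $B_{|y|/4}(y/2)$. There is $c>0$ such that for all large $|y|$
\[
\big\|F_y-\en{F_y\,|\,\mathcal F_y}\big\|_2\ge c\,|y|^{-d}\,|y|^{-d/2}.
\]
\end{itemize}
\end{theorem}

The fields in i) need not be stationary. Hence the rate in \eqref{mainX} is optimal, including the logarithm, and \cite[Theorem 1]{BGO} fails for $\beta=\frac32$ in $d=3$ and for $\beta=2$ in $d=4$. The range in Theorem \ref{T1}~iii) is optimal as well: to identify one more order, an expansion would need a relative error $o(R^{-n})$, and $R^{-n}=o(\mu(R))$.

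Part ii) shows that the exponent in Corollary \ref{C:multi} cannot be improved by any method that ignores the medium between source and observer; it makes no claim about the logarithm. In $d=3$ this uncertainty is of order $|y|^{-9/2}$, and so it exceeds the field $|y|^{-5}$ of an octupole.

\section{Regularity and fluctuations in stochastic homogenization}\label{S:shelf}

The transposed ensemble satisfies our assumptions, so all statements below also hold with $a$ and $a^*$ exchanged. We first collect the known results that we use.

\begin{proposition}\label{P:shelf}
There is a stationary random field $r_*\ge3$, with $r_*:=r_*(0)=\Oh(1)$, such that almost surely the following holds.
\begin{itemize}
\item[a)] If $R\ge1$ and $Lu=\nabla\cdot f$ in $B_R(x)$, then $[\nabla u](x)\lesssim r_*(x)^{d/2}\big([\nabla u]_R(x)+R\sup|\nabla f|\big)$.
\item[b)] $\dim X_j=\dim X_j^\h$, and $[\nabla P]_R\lesssim(R/r)^{j-1}[\nabla P]_r$ for $P\in X_j$ and $R\ge r\ge r_*$.
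\item[c)] For $j\ge0$ let $\pi_ju$ be the $P\in X_j$ that minimizes $[\nabla(u-P)]_{r_*}$. If $u$ is $a$-harmonic in $B_R$, then $[\nabla(u-\pi_ju)]_r\lesssim(r/R)^j[\nabla u]_R$ for $r_*\le r\le R$.
\item[d)] An $a$-harmonic function on $\R^d$ with $[\nabla u]_R=o(R^m)$ lies in $X_m$. A function that is $a^*$-harmonic outside a ball, with $(R^{-d}\int_{|x|>R}|\nabla v|^2)^{1/2}=o(R^{2-d-k})$, lies in $Y_k$. For $1\le k\le m$ the pairing is well defined and non-degenerate on $X_m/X_{k-1}\times Y_k/Y_{m+1}$.
\end{itemize}
\end{proposition}

Part a) is \cite[Corollary 3]{GNO1}. Parts b)--d) are deterministic consequences of the growth bound on the first-order correctors \cite[Theorem 2]{GNO2}, which holds for $d\ge2$. They are proved in \cite{FO} and in \cite[Propositions 2 and 5, Lemmas 4 and 5, Corollary 4]{BGO}; for the choice of $\pi_j$ see the proof of Lemma 4 there. We also use that \eqref{LSI} implies \cite{AiS}, for $2\le p<\infty$,
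\begin{equation}\label{SG}
\|F-\en F\|_p\le C_p\Big\|\Big(\int\Big(\fint_{B_1(x)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dx\Big)^{\frac12}\Big\|_p .
\end{equation}
Note that $1_{\{r_*>c\rho\}}=\Oh(\rho^{-N})$ for every $N$. On the event $r_*>c\rho$, any bound that is polynomial in $\rho$ is therefore sufficient.

The next lemma contains the dual form of c), as in \cite[Lemma 5]{BGO}.

\begin{lemma}\label{L:green}
Let $j\ge0$ and $\mathcal C(y)=Cr_*^{d+j}r_*(y)^{d/2}$.
\begin{itemize}
\item[i)] If $\nabla U\in L^2(\R^d)$ and $U$ is $a$-harmonic in $B_R$, then for $1\le r\le R$
\[
[\nabla(U-\pi_jU)]_r\lesssim r_*^{d/2+j}(r/R)^j[\nabla U]_{\max(R,r_*)}.
\]
\item[ii)] If $U=L^{-1}\nabla\cdot h$ with $h$ supported in $B_1(y)$ and $\|h\|_{L^2}\le1$, then $[\nabla(U-\pi_jU)]_r\le\mathcal C(y)\,r^j|y|^{-d-j}$ for $1\le r\le|y|/2$.
\item[iii)] Let $g$ be supported in $B_r$, $r\ge1$, and let $V=L^{*-1}\nabla\cdot g$ satisfy $(P,V)=0$ for all $P\in X_j$. Then $[\nabla V](y)\le\mathcal C(y)(r/|y|)^{d+j}[g]_r$ for $|y|\ge2r$.
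\end{itemize}
\end{lemma}

A {\it test field at scale} $\rho\ge1$ is a deterministic vector field $g$, supported in $B_{C\rho}$, with $|g|+\rho|\nabla g|\le C$. Sums over $\rho$ always run over the dyadic values $1,2,4,\dots$

\begin{lemma}\label{L:fluct}
Let $g$ be a test field at scale $\rho$, let $f\in L^2$ be deterministic, and let $F=\int g\cdot\nabla L^{-1}\nabla\cdot f$.
\begin{itemize}
\item[i)] $F-\en F=\Oh(\rho^{1/4}\|f\|_{L^2})$.
\item[ii)] If $f$ is a test field at scale $\rho$ too, then $F-\en F=\Oh(\rho^{d/2})$.
\item[iii)] If $F_\rho$ is as in ii) for each dyadic $\rho\le R$, then $\sum_{\rho\le R}\rho^{-d/2}(F_\rho-\en{F_\rho})=\Oh(\log^{1/2}(1+R))$.
\end{itemize}
\end{lemma}

Let $D$ be a ball or annulus of outer radius $\rho$. For a random field $F$ we write $F=\Ow(t)$ {\it in} $D$ if $\rho^{-d}\int g\cdot F=\Oh(t)$, uniformly over all deterministic $g\in C^1_c(D)$ with $|g|+\rho|\nabla g|\le1$. For harmonic functions such weak bounds imply strong ones. This is a familiar consequence of Caccioppoli's inequality, compare \cite[Lemma 4]{BGO15}.

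\begin{lemma}\label{L:weak}
Let $p\ge2$, and let $w$ be a random function on $B=B_\rho(x_0)$ with $\|[\nabla w]_\rho(x_0)\|_p<\infty$. Assume that $w$ is $a$-harmonic in $B$, or else that $p=2$, $Lw$ is deterministic and $\en{\nabla w}=0$ in $B$. If $\|\rho^{-d}\int g\cdot\nabla w\|_p\le t$ for all deterministic $g\in C_c^1(B)$ with $|g|+\rho|\nabla g|\le1$, then $\|[\nabla w]_{\rho/8}(x_0)\|_p\lesssim t$.
\end{lemma}

\subsection{Proofs of Lemmas \ref{L:green}, \ref{L:fluct} and \ref{L:weak}}

\begin{proof}[Proof of Lemma \ref{L:green}]
If $R\ge r_*$, part i) is Proposition \ref{P:shelf}~c) at radius $\max(r,r_*)$. If $R<r_*$, it follows from $[\nabla(U-\pi_jU)]_{r_*}\le[\nabla U]_{r_*}$.

For ii) and iii) we use the identity
\begin{equation}\label{dual}
\int g\cdot\nabla U=\int h\cdot\nabla V\qquad\text{for }U=L^{-1}\nabla\cdot h,\quad V=L^{*-1}\nabla\cdot g.
\end{equation}
If $g$ is supported in $B_{|y|/2}$, then $V$ is $a^*$-harmonic in $B_{|y|/2}(y)$. By Proposition \ref{P:shelf}~a) and the energy estimate, \eqref{dual} is then at most $Cr_*(y)^{d/2}|y|^{-d/2}\|g\|_{L^2}$. Thus $[\nabla U]_{|y|/2}\lesssim r_*(y)^{d/2}|y|^{-d}$. If $r_*>|y|/2$, the energy estimate gives $[\nabla U]_{r_*}\lesssim r_*^{d/2}|y|^{-d}$. So ii) follows from i) with $R=|y|/2$. In iii) we have $\int h\cdot\nabla V=\int g\cdot\nabla(U-\pi_jU)$ by \eqref{dual} and \eqref{pair}. We apply ii) and take the supremum over $h$.
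\end{proof}

\begin{proof}[Proof of Lemma \ref{L:fluct}]
Let $U=L^{-1}\nabla\cdot f$ and $V=L^{*-1}\nabla\cdot g$. Then $\partial F/\partial a=\nabla V\otimes\nabla U$, so the integrand in \eqref{SG} is at most $[\nabla V]^2[\nabla U]^2$. We have
\begin{equation}\label{testdecay}
[\nabla V](x)=\Oh\big((1+|x|/\rho)^{-d}\big).
\end{equation}
For $|x|\lesssim\rho$ this follows from Proposition \ref{P:shelf}~a) and the energy estimate, and for $|x|\gg\rho$ from Lemma \ref{L:green}~iii) with $j=0$. Bounding a supremum by an $\ell^q$-sum over a lattice, with $q\ge4d$, we get $\sup_x[\nabla V](x)=\Oh(\rho^{1/4})$. This gives i).

In ii), \eqref{testdecay} also holds for $U$, and the claim follows from Minkowski's and H\"older's inequalities. For iii) we apply \eqref{SG} to the whole sum and use
\[
\sum_{\rho\le R}\rho^{-d/2}(1+|x|/\rho)^{-2d}\lesssim|x|_+^{-d/2}(1+|x|/R)^{-d}.
\]
The right-hand side has $L^2$-norm $\lesssim\log^{1/2}(1+R)$.
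\end{proof}

\begin{proof}[Proof of Lemma \ref{L:weak}]
Let $B_{8r}(x)\subset B$ and $c=\fint_{B_{2r}(x)}w$. Under either assumption we have Caccioppoli's inequality $\|[\nabla w]_r(x)\|_p\lesssim r^{-1}\|[w-c]_{2r}(x)\|_p$. In the second case, the test function $\zeta^2(w-c)$ has expectation zero, so that the deterministic right-hand side drops out when we take the expectation.

Let $w_\delta$ be the mollification of $w$ at scale $\delta r$, $\delta<1$. By Poincar\'e's inequality,
\[
r^{-1}[w-c]_{2r}(x)\lesssim\delta[\nabla w]_{3r}(x)+[\nabla w_\delta]_{2r}(x).
\]
By assumption, $\|\nabla w_\delta(z)\|_p\le C_\delta(\rho/r)^{d+1}t$ for $z\in B_{2r}(x)$. Let $S<\infty$ be the supremum of $(r/\rho)^{d+1}\|[\nabla w]_r(x)\|_p$ over all $B_{8r}(x)\subset B$. We cover $B_{3r}(x)$ by boundedly many balls of radius $r/2$ centered in it, and obtain $S\le C\delta S+C_\delta t$. It remains to choose $\delta$ small.
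\end{proof}

\section{The effective operator and the correctors}\label{S:T}

The operator $\en{L^{-1}}:\dot H^{-1}\to\dot H^1$ is bounded and commutes with translations. It is coercive, because $\int FL^{-1}F\ge\lambda\|\nabla L^{-1}F\|_{L^2}^2\ge\lambda\|F\|^2_{\dot H^{-1}}$. Hence its inverse $\mathcal L$ is a Fourier multiplier, whose symbol satisfies $|\ell(\xi)|\lesssim|\xi|^2$ and $|\ell(\xi)^{-1}|\lesssim|\xi|^{-2}$. For the transposed ensemble we obtain the adjoint $\mathcal L^*$.

\begin{proposition}\label{P:symbol}
There is a differential operator $\bar L$ of order $2d$, with constant real coefficients, such that $\bar L-L_\h$ contains only derivatives of order at least three and such that its symbol $\bar\ell$ satisfies
\[
\operatorname{Re}\bar\ell(\xi)\gtrsim|\xi|^2+|\xi|^{2d},\qquad|\ell(\xi)-\bar\ell(\xi)|\lesssim|\xi|^{d+3/2}+|\xi|^{2d}.
\]
\end{proposition}

We set
\[
T=L^{-1}\bar L,\qquad T^*=L^{*-1}\bar L^*.
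\]
The star on $T$ refers to the transposed medium; $T^*$ is not the adjoint of $T$. A $\rho$-{\it bump}, $\rho\ge1$, is a deterministic function $b$ supported in $B_{C\rho}$ with $|\nabla^jb|\le C_j\rho^{1-j}$ for all $j\ge0$. It is {\it annular} if $\rho\ge2$ and $b$ is supported in $\{\rho/2\le|x|\le2\rho\}$. We fix a radial $\eta\in C_c^\infty(B_2)$ equal to one on $B_1$, and put $\eta_\rho=\eta(\cdot/\rho)$, $\chi_1=\eta$, and $\chi_\rho=\eta_\rho-\eta_{\rho/2}$ for $\rho\ge2$.

\begin{proposition}\label{P:T}
Let $b$ be a $\rho$-bump.
\begin{itemize}
\item[a)] $\|\nabla Tb\|_{L^2}\lesssim\rho^{d/2}$, and $[\nabla Tb](y)=\Oh(1)$ for all $y$.
\item[b)] $\sup|\en{\nabla Tb}-\nabla b|\lesssim\rho^{-(d+1)/2}$. In $B_{C\rho}$,
\[
\nabla Tb-\nabla b=\Ow(\rho^{-d/2}),\qquad\nabla L^{-1}L_\h b-\nabla b=\Ow(\rho^{-1}).
\]
\item[c)] If $D\subset B_{C\rho}$ has distance at least $c\rho$ from the support of $b$, then $\|\nabla Tb\|_{L^2(D)}=\Oh(1)$, and $[\nabla Tb](y)=\Oh(\rho^{-d/2})$ for $y\in D$.
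\item[d)] Let $b$ be annular and $A_\rho=\{\rho/8<|x|<8\rho\}$. There is a random variable $\mathcal Z=\Oh(1)$ such that
\[
\Big|\int U\bar Lb\Big|\le\mathcal Z\,\|\nabla U\|_{L^2(A_\rho)}
\]
for all $U$ that are $a^*$-harmonic in $A_\rho$ and have zero flux through the spheres centered at the origin.
\end{itemize}
\end{proposition}

The bound in d) gains a factor $\rho^{-d/2}$ over the trivial one. The gain in c) allows us to apply $T$ to polynomials of low degree.

\begin{proposition}\label{P:corr}
For a polynomial $Q$ of degree at most $n$, the series $\nabla TQ:=\sum_\rho\nabla T(\chi_\rho Q)$ converges in $L^p(\Omega;L^2_{\rm loc})$ for all $p<\infty$. We have $LTQ=\bar LQ$ and $\en{\nabla TQ}=\nabla Q$. There are stationary fields $\Phi_\alpha$, $1\le|\alpha|\le n$, with $[\Phi_\alpha](0)=\Oh(1)$, such that $\nabla TQ=\Phi Q$ for all these $Q$.
\end{proposition}

We define $\Phi_\alpha^*$ in the same way from $T^*$.

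\begin{remark}\label{R:usual}
For linear $Q$, the field $\nabla TQ$ is a stationary gradient of an $a$-harmonic function, with mean $\nabla Q$. Hence $\Phi_i=e_i+\nabla\phi_i$. For quadratic $Q$ and $d\ge3$, both $TQ$ and $(1+\phi_i\partial_i+\psi_{ij}\partial_{ij})Q$ solve $Lu=L_\h Q$. The gradient of their difference is stationary with mean zero, so it vanishes. This proves \eqref{usual}.
\end{remark}

\subsection{Proofs of Propositions \ref{P:symbol}, \ref{P:T} and \ref{P:corr}}

\begin{proof}[Proof of Proposition \ref{P:symbol}]\hfill

\Step1 Decay of the kernel; we claim that for $\rho\ge1$, $f\in C_c^\infty(\R^d\setminus B_{4\rho})$ and $f'\in C_c^\infty(B_\rho)$,
\begin{equation}\label{offdiag}
\Big|\int f'\mathcal Lf\Big|\lesssim\rho^{1/2-d}\|\nabla f\|_{L^2}\|\nabla f'\|_{L^2}.
\end{equation}
Let $u=L^{-1}\mathcal Lf$ and $v=L^{*-1}\mathcal L^*f'$, normalized to have average zero on $A=\{2\rho<|x|<3\rho\}$. Then $\en u=f$ and $\en v=f'$. In particular, $\en{\nabla u}=0$ in $B_\rho(x)$ for $x\in A$. On these balls, Lemma \ref{L:fluct}~i) gives $\nabla u=\Ow(\rho^{1/4-d}\|\nabla f\|_{L^2})$. The second case of Lemma \ref{L:weak} yields
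\[
\Big\langle\int_A|\nabla u|^2\Big\rangle\lesssim\rho^{1/2-d}\|\nabla f\|_{L^2}^2,
\]
and likewise for $v$. Let $\zeta$ be a cut-off for $B_{2\rho}$ in $B_{3\rho}$. Green's formula reads
\[
\int\zeta v\,\mathcal Lf-\int\zeta u\,\mathcal L^*f'=\int\nabla\zeta\cdot(v\,a\nabla u-u\,a^*\nabla v).
\]
The expectation of the left-hand side is $\int f'\mathcal Lf$. By Poincar\'e's inequality, the right-hand side is at most $C\|\nabla u\|_{L^2(A)}\|\nabla v\|_{L^2(A)}$. This proves \eqref{offdiag}.

\Step2 Expansion of the symbol. Let $\mathcal K$ be the distributional kernel of $\mathcal L$. Choose smooth radial $\theta_1,\theta_2\ge0$, supported in $B_1$ and in $\{4<|x|<5\}$, such that $\theta=\theta_1*\theta_2$ satisfies $\int_0^\infty\theta(x/\rho)\frac{d\rho}\rho=1$ for $x\ne0$. Let $\ell_\rho$ be the Fourier transform of $\theta(\cdot/\rho)\mathcal K$; it is an entire function. For $\xi\in\mathbb C^d$, $f=e^{i\xi\cdot x}\theta_2(x/\rho)$ and $f'=e^{-i\xi\cdot x}\theta_1(x/\rho)$ we have $\int f'\mathcal Lf=\rho^d\ell_\rho(\xi)$. So \eqref{offdiag} gives
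\[
|\ell_\rho(\xi)|\lesssim\rho^{-d-3/2}(1+\rho|\xi|)^2e^{C\rho|\operatorname{Im}\xi|}.
\]
By Cauchy's estimates, the Taylor coefficients of order $j$ of $\ell_\rho$ at $0$ are $\lesssim\rho^{j-d-3/2}$. For real $\xi$, the remainder after order $d+1$ is
\[
\lesssim\rho^{-d-3/2}\min\{(\rho|\xi|)^{d+2},(\rho|\xi|)^{d+1}\}.
\]
The function $\vartheta=1-\int_1^\infty\theta(\cdot/\rho)\frac{d\rho}\rho$ is a smooth cut-off, and $\ell=\widehat{\vartheta\mathcal K}+\int_1^\infty\ell_\rho\frac{d\rho}\rho$. The first term is smooth. Integrating the Taylor expansions in $\rho$, we obtain a polynomial $\ell_0$ of degree at most $d+1$ with $|\ell-\ell_0|\lesssim|\xi|^{d+3/2}$ for $|\xi|\le1$.

Since $|\ell|\lesssim|\xi|^2$, the polynomial $\ell_0$ has no terms of degree less than two. Its quadratic part is the symbol of $L_\h$, because the rescalings of $\en{L^{-1}}$ converge weakly to $L_\h^{-1}$ by qualitative homogenization. We take $\bar\ell=\ell_0+C_0|\xi|^{2d}$. As $2d\ge d+2$, Young's inequality gives the lower bound for large $C_0$.
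\end{proof}

\begin{proof}[Proof of Proposition \ref{P:T}]
We have $\bar Lb=\nabla\cdot f$, where $f$ is a test field at scale $\rho$ supported in the support of $b$. So a) follows from the energy estimate and \eqref{testdecay}.

The Fourier transform of $\en{Tb}-b$ is $\ell^{-1}(\bar\ell-\ell)\hat b$, and $|\hat b|\le C_N\rho^{d+1}(1+\rho|\xi|)^{-N}$. Proposition \ref{P:symbol} gives $\sup|\en{\nabla Tb}-\nabla b|\lesssim\rho^{1/2-d}\le\rho^{-(d+1)/2}$. With $L_\h$ in place of $\bar L$, the same computation gives $\rho^{-1}$. Together with Lemma \ref{L:fluct}~ii), this proves b).

Outside the support of $b$, the function $Tb$ is $a$-harmonic. Hence c) follows from b), Lemma \ref{L:weak} and a covering. For the pointwise bound we add Proposition \ref{P:shelf}~a), or use a) if $\rho\lesssim1$.

For d), let $\zeta$ be a radial cut-off for $\{\rho/4\le|x|\le4\rho\}$ in $A_\rho$. We test the equation for $Tb$ with $\zeta U$, and the one for $U$ with $\zeta Tb$:
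\[
\int U\bar Lb=\int\nabla\zeta\cdot\big(U\,a\nabla Tb-(Tb)\,a^*\nabla U\big).
\]
The support of $\nabla\zeta$ lies in two shells. In each of them $U$ and $Tb$ have zero flux, so we may subtract their averages over the shell. Poincar\'e's inequality then gives d), with $\mathcal Z$ a multiple of the $L^2$-norm of $\nabla Tb$ over the two shells. By c), $\mathcal Z=\Oh(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:corr}]
The function $\chi_\rho Q$ is $\rho^{n-1}$ times a $\rho$-bump. So $[\nabla T(\chi_\rho Q)](y)=\Oh(\rho^{n-1-d/2})$ for $\rho\gg|y|_+$, which is summable because $n-1<\frac d2$. The partial sums are $T(\eta_RQ)$. The equation passes to the limit, and the formula for the expectation follows from Proposition \ref{P:T}~b).

For fixed $z$ and large $R$, the function $(\eta_R-\eta_R(\cdot-z))Q$ is $R^{n-1}$ times an $R$-bump that vanishes in $B_{R/2}$. Hence the limit does not depend on the center of the cut-off, and $Q\mapsto\nabla TQ$ is covariant under shifts. In the same way $\nabla T1=0$. We define $\Phi_\alpha(x)$ as the value at $x$ of $\nabla T\big((\cdot-x)^\alpha/\alpha!\big)$, that is,
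\[
\Phi_\alpha(x)=\sum_{\gamma\le\alpha}\frac{(-x)^{\alpha-\gamma}}{\gamma!\,(\alpha-\gamma)!}\,(\nabla Tz^\gamma)(x).
\]
These fields are stationary by covariance, and Taylor's formula gives $\nabla TQ=\Phi Q$.
\end{proof}

\section{Results on the spaces \texorpdfstring{$X_m$ and $Y_k$}{Xm and Yk}}\label{S:spaces}

By Gram--Schmidt we choose, measurably in $a$, functions $P_s$ with degrees $|s|\ge1$ that are orthonormal for $\fint_{B_{r_*}}\nabla P\cdot\nabla P'$, and such that $\{P_s\}_{|s|\le j}$ is a basis of $X_j$ for every $j$. We set
\[
W_s=-|B_{r_*}|^{-1}L^{*-1}\nabla\cdot(1_{B_{r_*}}\nabla P_s).
\]
By \eqref{pair} we have $(u,W_s)=\fint_{B_{r_*}}\nabla u\cdot\nabla P_s$. Thus $u=\sum_{|s|\le j}(u,W_s)P_s$ for $u\in X_j$, and $W_s$ annihilates $X_{|s|-1}$. Proposition \ref{P:shelf}~a), b), Lemma \ref{L:green}~iii) and the energy estimate give
\begin{equation}\label{PW}
[\nabla P_s](y)=\Oh(|y|_+^{|s|-1}),\qquad[\nabla W_s](y)=\Oh(|y|_+^{1-d-|s|}).
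\end{equation}
The next result expands $Tb$ near the origin, and $T^*b$ near infinity, in these bases.

\begin{proposition}\label{P:multi}
Let $b$ be an annular $\rho$-bump and let $j\ge0$. The coefficients $c_s(b)=\int W_s\bar Lb$ and $c_s^*(b)=\int P_s\bar L^*b$ satisfy
\begin{equation}\label{coef}
c_s(b)=\Oh(\rho^{1-|s|-d/2}),\qquad c^*_s(b)=\Oh(\rho^{|s|-1+d/2}).
\end{equation}
Moreover,
\begin{align}
\Big[\nabla Tb-\sum_{|s|\le j}c_s(b)\nabla P_s\Big](y)&=\Oh\big(\rho^{-d/2}(|y|_+/\rho)^j\big)&&\text{for }8|y|_+\le\rho,\label{near}\\
\Big[\nabla T^*b-\sum_{|s|\le j}c^*_s(b)\nabla W_s\Big](y)&=\Oh\big(\rho^{-d/2}(\rho/|y|)^{d+j}\big)&&\text{for }|y|\ge16\rho.\label{far}
\end{align}
\end{proposition}

In even dimension we shall meet sums in which all scales contribute equally. For $\tau\in\{\frac12,1\}$, let $(\mathrm R_\tau)$ be the statement that, for the ensemble and its transpose, for all $s$ and all families of annular $\rho$-bumps $b_\rho$,
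\[
\Big|\sum_{2\le\rho\le R}\rho^{|s|-1+d/2}c_s(b_\rho)\Big|+\Big|\sum_{2\le\rho\le R}\rho^{1-|s|-d/2}c^*_s(b_\rho)\Big|=\Oh(\log^\tau(1+R)).
\]
Let $\mu_\tau$ be defined like $\mu$, with $\log^\tau$ in place of $\log^{1/2}$. Statement $(\mathrm R_1)$ follows from \eqref{coef}. We shall prove Theorem \ref{T1} with $\mu_\tau$ under the assumption $(\mathrm R_\tau)$, and then deduce $(\mathrm R_{1/2})$ from the case $\tau=1$.

\begin{proposition}\label{P:local}
Assume $(\mathrm R_\tau)$. For an $R$-bump $b$ and $|y|\lesssim R$ we have $[\nabla Tb-\Phi b](y)=\Oh(\mu_\tau(R))$.
\end{proposition}

\subsection{Proofs of Propositions \ref{P:multi} and \ref{P:local}}

\begin{proof}[Proof of Proposition \ref{P:multi}]
The bounds \eqref{coef} follow from Proposition \ref{P:T}~d) and \eqref{PW}. Here $W_s$ is $a^*$-harmonic with zero flux in $A_\rho$ on the event $\rho\ge8r_*$. On the complement we use $|c_s(b)|\lesssim\rho^{d/2}$.

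Testing the equation for $W_s$ with $Tb$ gives $c_s(b)=\fint_{B_{r_*}}\nabla Tb\cdot\nabla P_s$. So the sum in \eqref{near} is $\nabla\pi_jTb$. The function $Tb$ is $a$-harmonic in $B_{\rho/2}$, and $[\nabla Tb]_{\max(\rho/4,r_*)}=\Oh(\rho^{-d/2})$ by Proposition \ref{P:T}~a) and c). Now \eqref{near} follows from Lemma \ref{L:green}~i) with $r=2|y|_+$ and $R=\rho/4$, and from Proposition \ref{P:shelf}~a) on the ball $B_{|y|_+}(y)$.

For \eqref{far}, let $h$ and $U$ be as in Lemma \ref{L:green}~ii). Then
\[
-\int h\cdot\nabla\Big(T^*b-\sum_{|s|\le j}c_s^*(b)W_s\Big)=\int U\bar L^*b-\sum_{|s|\le j}c_s^*(b)\fint_{B_{r_*}}\nabla U\cdot\nabla P_s=\int(U-\pi_jU)\bar L^*b.
\]
By the transposed form of Proposition \ref{P:T}~d), and Lemma \ref{L:green}~ii) with $r=8\rho$, this is at most $C\mathcal Z\mathcal C(y)\rho^{d/2+j}|y|^{-d-j}$, uniformly in $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
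By stationarity we may assume $y=0$. Let $Q$ be the Taylor polynomial of $b$ at $0$ of degree $n$. Then $[\Phi(b-Q)](0)=\Oh(R^{-n})$, and by Proposition \ref{P:corr}
\[
\nabla Tb-\Phi Q=\sum_\rho\nabla T\big(\chi_\rho(b-Q)\big).
\]
By Taylor's formula, $\chi_\rho(b-Q)=t_\rho b_\rho$, where $b_\rho$ is a $\rho$-bump, annular for $\rho\ge2$, and
\[
t_\rho=(\rho/R)^n\ \text{ for }\rho\le R,\qquad t_\rho=(\rho/R)^{n-1}\ \text{ for }\rho>R.
\]
By Proposition \ref{P:T}, the term at scale $\rho$ contributes $\Oh(t_\rho\rho^{-d/2})$. The sum over $\rho>R$ is $\Oh(R^{-d/2})$. For odd $d$, so is the sum over $\rho\le R$. For even $d$ we use \eqref{near} with $j=1$. Up to an error $\Oh(R^{-n})$, the sum over $\rho\le R$ equals
\[
R^{-n}\sum_{|s|=1}\Big(\sum_{2\le\rho\le R}\rho^{d/2}c_s(b_\rho)\Big)\nabla P_s
\]
on $B_1$. This is $\Oh(\mu_\tau(R))$ by $(\mathrm R_\tau)$.
\end{proof}

\section{Auxiliary results in the constant-coefficient case}\label{S:const}

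\begin{lemma}\label{L:const}
There are linear maps $H_m\ni u_\h\mapsto\bar u$ and $Z_k\ni v_\h\mapsto\bar v$, for $m,k\ge1$, with the following properties.
\begin{itemize}
\item[i)] $\bar u-u_\h$ is a polynomial of degree less than $m$, and $\bar L\bar u=0$.
\item[ii)] Away from the origin, $\bar v$ is smooth, $\bar L^*\bar v=0$, and $|\nabla^j(\bar v-v_\h)|\le C_j|x|^{1-d-k-j}$.
\item[iii)] The function $f_R=\bar L^*((1-\eta_R)\bar v)$, which is supported in $B_{2R}$, satisfies $\int f_R=0$ and $\int\bar uf_R=(u_\h,v_\h)_\h$ for all $R\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Fischer scalar product $\{Q,Q'\}=Q(\partial)\cdot Q'(0)$ on polynomials, for which different degrees are orthogonal. The adjoint of $L_\h$ is multiplication by $-x\cdot a_\h^*x$, which is injective. Hence $L_\h$ is onto. It has a right inverse $\mathcal R$ that raises the degree by two and whose range is orthogonal to the $a_\h$-harmonic polynomials. The operator $\mathcal R(\bar L-L_\h)$ lowers the degree, so
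\[
\bar u=\sum_{j\ge0}\big(-\mathcal R(\bar L-L_\h)\big)^ju_\h
\]
is a finite sum. It satisfies $\bar u+\mathcal R(\bar L-L_\h)\bar u=u_\h$. Applying $L_\h$ gives i). We also see that $\{q,\bar u\}=\{q,u_\h\}$ for all $a_\h$-harmonic polynomials $q$.

For $q\in H_k$ let $v_\h\in Z_k$ be the homogeneous solution of $L_\h^*v_\h=q(-\partial)\delta$. Then $(u_\h,v_\h)_\h=\{q,u_\h\}$. So $q\mapsto v_\h$ is injective, and by dimension it maps $H_k$ onto $Z_k$. We define $\bar v$ by solving $\bar L^*\bar v=q(-\partial)\delta$ with the Fourier transform. This is possible by the lower bound in Proposition \ref{P:symbol}, since $|\xi|^{k-2}$ is locally integrable. For every $l$, the derivatives of order $l$ of the Fourier transform of $\bar v-v_\h$ are $\lesssim|\xi|^{k-1-l}$. A dyadic decomposition in $\xi$ now gives ii).

Finally, $f_R=q(-\partial)\delta-\bar L^*(\eta_R\bar v)$. Hence $\int Qf_R=\{q,Q\}$ for each polynomial with $\bar LQ=0$. The choices $Q=1$ and $Q=\bar u$ give iii).
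\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C:multi}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In Steps 1--3 we assume $(\mathrm R_\tau)$ and prove the theorem with $\mu_\tau$ in place of $\mu$. The maps that we construct do not depend on $\tau$.

\Step1 Growing functions. Let $u_\h\in H_m$. Then $\chi_\rho\bar u$ is $\rho^{m-1}$ times a $\rho$-bump. We define
\[
u=T(\eta\bar u)+\sum_{\rho\ge2}\Big(T(\chi_\rho\bar u)-\sum_{|s|\le m-n}c_s(\chi_\rho\bar u)P_s\Big).
\]
For dyadic $R$ we split this as
\begin{equation}\label{splitX}
u=T(\eta_R\bar u)-\sum_{|s|\le m-n}C_s(R)P_s+u_{>R},\qquad C_s(R)=\sum_{2\le\rho\le R}c_s(\chi_\rho\bar u).
\end{equation}
Let $j=\max(m-n,0)$, so that $m-1-\frac d2-j\le-\frac12$. By \eqref{near} the series converges, and
\begin{equation}\label{tail}
[\nabla u_{>R}](y)=\Oh\big(R^{m-1-d/2}(|y|_+/R)^j\big)\qquad\text{for }4|y|_+\le R.
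\end{equation}
Since $LT(\eta_R\bar u)=\bar L\bar u=0$ in $B_R$, the function $u$ is $a$-harmonic. By \eqref{coef} we have $c_s(\chi_\rho\bar u)=\Oh(\rho^{m-|s|-d/2})$, with a non-negative exponent. Therefore
\begin{equation}\label{Cs}
C_s(R)=\Oh(R^{m-|s|-d/2})\ \text{ if }|s|<m-\tfrac d2,\qquad C_s(R)=\Oh(\log^\tau(1+R))\ \text{ if }|s|=m-\tfrac d2,
\end{equation}
where the second case is $(\mathrm R_\tau)$.

We choose $R\sim|y|_+$. By \eqref{PW}, the last two terms in \eqref{splitX} contribute $\Oh(R^{m-1}\mu_\tau(R))$ to $[\nabla u](y)$. Proposition \ref{P:local}, applied to the first term, gives \eqref{mainX}. Applying Proposition \ref{P:T}~b) to it instead, we obtain for $\rho\ge1$
\begin{equation}\label{weakX}
\nabla u-\nabla\bar u=\Ow(\rho^{m-1}\mu_\tau(\rho))\quad\text{in }B_\rho.
\end{equation}
Likewise, Proposition \ref{P:T}~a) gives $[\nabla u](y)=\Oh(|y|_+^{m-1})$. Hence $[\nabla u]_R=o(R^m)$ almost surely, and $u\in X_m$ by Proposition \ref{P:shelf}~d). If $m\le n$, nothing is subtracted, and $\nabla u=\nabla T\bar u=\Phi\bar u$.

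\Step2 Decaying functions. Let $v_\h\in Z_k$. For $\rho\ge2$, the function $\chi_\rho\bar v$ is $\rho^{1-d-k}$ times an annular $\rho$-bump. Thus
\begin{equation}\label{cstar}
c_{s,\rho}:=c_s^*(\chi_\rho\bar v)=\Oh(\rho^{|s|-k-d/2}),
\end{equation}
which is summable in $\rho$ for $|s|<k+n$. We define
\[
v=\sum_{\rho\ge2}\Big(T^*(\chi_\rho\bar v)-\sum_{|s|<k+n}c_{s,\rho}W_s\Big).
\]
The series converges in the energy norm by Proposition \ref{P:T}~a). Since $f_R$ has mean zero, we can write $f_R=\nabla\cdot g_R$, where $R^{d+k-1}g_R$ is a test field at scale $R$ supported in $B_{3R}$. We have
\begin{equation}\label{tele}
\sum_{2\le\rho\le R}\bar L^*(\chi_\rho\bar v)=f_1-f_R,
\end{equation}
and $g_R\to0$ in $L^2$. It follows that
\begin{equation}\label{vsource}
v=L^{*-1}f_1-\sum_{|s|<k+n}\Big(\sum_{\rho\ge2}c_{s,\rho}\Big)W_s=L^{*-1}\nabla\cdot g,\qquad\operatorname{supp}g\subset\overline{B_{r_*}},\quad\|g\|_{L^2}=\Oh(1).
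\end{equation}

For bounded $|y|$, \eqref{mainY} follows from the energy estimate. Now let $y$ range over an annulus $D=\{\varrho<|y|<C\varrho\}$ with $\varrho$ large. Choose dyadic $R\sim R'\sim\varrho$ with $16R\le|y|$ and $4|y|_+\le R'$ on $D$. We write
\[
v=T^*\big((\eta_{R'}-\eta_R)\bar v\big)+\sum_{\rho>R'}T^*(\chi_\rho\bar v)-\sum_{\rho>R}\sum_{|s|<k+n}c_{s,\rho}W_s+v_{\le R},
\]
where $v_{\le R}$ is the part $\rho\le R$ of the series that defines $v$. The second term contributes $\Oh(R^{1-d-k-d/2})$ to $[\nabla v](y)$ by Proposition \ref{P:T}~c). So does the third, by \eqref{cstar} and \eqref{PW}. For the last one, \eqref{far} with $j=k+n$ gives
\[
\Big[\nabla v_{\le R}-\sum_{|s|=k+n}\Big(\sum_{2\le\rho\le R}c_{s,\rho}\Big)\nabla W_s\Big](y)=\Oh\Big(R^{-d-k-n}\sum_{\rho\le R}\rho^{1+n-d/2}\Big)=\Oh(R^{1-d-k-d/2}).
\]
For $|s|=k+n$ we have $\sum_{2\le\rho\le R}c_{s,\rho}=\Oh(R^n\mu_\tau(R))$, by \eqref{cstar} if $d$ is odd and by $(\mathrm R_\tau)$ if $d$ is even. In view of \eqref{PW}, the last three terms thus contribute $\Oh(R^{1-d-k}\mu_\tau(R))$.

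The cut-off $\eta_{R'}-\eta_R$ equals one near $D$. So Proposition \ref{P:local}, applied to the first term, gives \eqref{mainY}. Proposition \ref{P:T}~b) gives
\begin{equation}\label{weakY}
\nabla v-\nabla\bar v=\Ow(\varrho^{1-d-k}\mu_\tau(\varrho))\quad\text{in }D.
\end{equation}
As in Step 1, Proposition \ref{P:shelf}~d) shows that $v\in Y_k$.

\Step3 Pairing and isomorphisms; we claim that for $u$ and $v$ as in Steps 1 and 2,
\begin{equation}\label{compat}
(u,v)=(u_\h,v_\h)_\h\qquad\text{whenever }m<k+n.
\end{equation}
Indeed, $u=\sum_{|s|<k+n}(u,W_s)P_s$, and hence $\sum_{|s|<k+n}c_{s,\rho}(u,W_s)=\int u\bar L^*(\chi_\rho\bar v)$. By \eqref{vsource}, \eqref{pair} and \eqref{tele},
\[
(u,v)=\int uf_1-\sum_{\rho\ge2}\int u\bar L^*(\chi_\rho\bar v)=\lim_{R\uparrow\infty}\int uf_R.
\]
By Lemma \ref{L:const}~iii) and \eqref{weakX},
\[
\int uf_R-(u_\h,v_\h)_\h=-\int g_R\cdot\nabla(u-\bar u)=\Oh(R^{m-k}\mu_\tau(R)).
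\]
This tends to zero because $m-k<\frac d2$, which proves \eqref{compat}.

Let $u_i$ and $v_i$ be the images of $q_i$ and $v_{\h,i}$, and let $k\le m<k+\frac d2$. By \eqref{compat}, $(u_i,v_l)=\delta_{il}$ whenever $m_i,m_l\in[k,m]$. So these $u_i$ are linearly independent in $X_m/X_{k-1}$, and these $v_i$ in $Y_k/Y_{m+1}$. They are bases by Proposition \ref{P:shelf}~b) and d). This proves iii).

\Step4 The logarithm; we claim that $(\mathrm R_{1/2})$ holds. We may use Steps 1--3 with $\tau=1$, and we note that $\mu_1(\rho)\lesssim\rho^{-1/2}$. Fix $s$ and let $j=|s|$. In this step, sums over $i$ run over $m_i=j$.

We first compare the two sets of bases. We have $|(u_i,W_s)|\le[\nabla u_i]_{r_*}$. This is $\Oh(1)$, as one sees by distinguishing dyadic ranges of $r_*$. By \eqref{vsource}, also $(P_s,v_i)=\Oh(1)$. By Step 3, the function $P_s-\sum_i(P_s,v_i)u_i$ lies in $X_{j-1}$, and $W_s-\sum_i(u_i,W_s)v_i$ annihilates $X_j$. As for \eqref{PW}, it follows that
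\begin{equation}\label{compare}
\begin{aligned}
\Big[\nabla P_s-\sum_i(P_s,v_i)\nabla u_i\Big](y)&=\Oh(|y|_+^{j-2}),\\
\Big[\nabla W_s-\sum_i(u_i,W_s)\nabla v_i\Big](y)&=\Oh(|y|_+^{-d-j}).
\end{aligned}
\end{equation}

Next we replace $W_s$ in $c_s(b)$ by solutions with a deterministic right-hand side. Let $b$ be an annular $\rho$-bump. Let $\tilde\chi_\rho$ be a cut-off for $D=\{\rho/16<|x|<16\rho\}$ in $\{\rho/32<|x|<32\rho\}$, and set
\[
\tilde v_i=L^{*-1}L_\h^*(\tilde\chi_\rho v_{\h,i}),\qquad\Gamma_i(b)=\int\tilde v_i\bar Lb=\int a_\h^*\nabla(\tilde\chi_\rho v_{\h,i})\cdot\nabla Tb.
\]
The function $\tilde v_i$ is $a^*$-harmonic in $D$. Its flux equals that of $v_{\h,i}$, which is zero. Hence
\[
w=1_{\{\rho\ge16r_*\}}\Big(W_s-\sum_i(u_i,W_s)\tilde v_i\Big)
\]
is $a^*$-harmonic in $D$ with zero flux. By Proposition \ref{P:T}~b), \eqref{weakY} and Lemma \ref{L:const}~ii), both $\nabla\tilde v_i$ and $\nabla v_i$ equal $\nabla v_{\h,i}+\Ow(\rho^{1/2-d-j})$ in $D$. Together with \eqref{compare}, this gives $\nabla w=\Ow(\rho^{1/2-d-j})$. Lemma \ref{L:weak} yields $\|\nabla w\|_{L^2(A_\rho)}=\Oh(\rho^{1/2-j-d/2})$. By Proposition \ref{P:T}~d), and the energy estimate on the event $\rho<16r_*$,
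\begin{equation}\label{linear}
\rho^{j-1+d/2}c_s(b)=\sum_i(u_i,W_s)\,\rho^{j-1+d/2}\Gamma_i(b)+\Oh(\rho^{-1/2}).
\end{equation}

Now $F_\rho=\rho^{d+j-1}\Gamma_i(b_\rho)$ is of the form considered in Lemma \ref{L:fluct}~ii). Since $v_{\h,i}$ is $a_\h^*$-harmonic on the support of $b_\rho$, we have $\int a_\h^*\nabla(\tilde\chi_\rho v_{\h,i})\cdot\nabla b_\rho=0$. So Proposition \ref{P:T}~b) gives $\rho^{-d/2}|\en{F_\rho}|\lesssim\rho^{-1/2}$. By Lemma \ref{L:fluct}~iii),
\begin{equation}\label{Gammasum}
\sum_{2\le\rho\le R}\rho^{j-1+d/2}\Gamma_i(b_\rho)=\Oh(\log^{1/2}(1+R)).
\end{equation}
The coefficients $(u_i,W_s)$ do not depend on $\rho$. Thus \eqref{linear} and \eqref{Gammasum} bound the first sum in $(\mathrm R_{1/2})$.

For the second sum we repeat the argument with $P_s$ and $L^{-1}L_\h(\tilde\chi_\rho q_i)$ in place of $W_s$ and $\tilde v_i$, using \eqref{weakX} and the first line of \eqref{compare}. It gives
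\[
\rho^{1-j-d/2}c_s^*(b)=\sum_i(P_s,v_i)\,\rho^{1-j-d/2}\int a_\h\nabla(\tilde\chi_\rho q_i)\cdot\nabla T^*b+\Oh(\rho^{-1/2}),
\]
and Lemma \ref{L:fluct}~iii) applies as before. The same holds for the transposed ensemble. So $(\mathrm R_{1/2})$ is true, and Steps 1--3 with $\tau=\frac12$ prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:multi}]
For $m_i\le n$ we have $\xi_i=(u_i,V)=\Oh(1)$ by \eqref{pair} and Theorem \ref{T1}~i). By \eqref{compat}, the function $V'=V-\sum_{m_i\le n}\xi_iv_i$ annihilates $X_n$. By \eqref{vsource}, it equals $L^{*-1}\nabla\cdot g'$ with $g'$ supported in $\overline{B_{r_*}}$ and $\|g'\|_{L^2}=\Oh(1)$. Lemma \ref{L:green}~iii) and the energy estimate give $[\nabla V'](y)=\Oh(|y|^{-d-n})$. It remains to apply \eqref{mainY} to each $v_i$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S:lower}

\begin{proof}
By isotropy, $a_\h$ is a multiple of the identity and $\bar L$ is a polynomial in the Laplacian. Hence $\bar q_i=q_i$. With $a'=a_0'(c_0*\omega)$, isotropy also gives $\en{a'\Phi_i\cdot\Phi_j}=\kappa\delta_{ij}$ for the first-order fields $\Phi_i=e_i+\nabla\phi_i$, and $\kappa>0$ because $a'>0$.

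We bound second moments from below by projecting on the first Wiener chaos. For a square-integrable $F$, define $JF\in L^2(\R^d)$ by $\en{F\int f\omega}=\int f\,JF$ for all $f\in L^2$. Then $\|F\|_2\ge\|JF\|_{L^2}$. For differentiable $F$, Gaussian integration by parts gives $JF=c_0*\en{a'\,\partial F/\partial a}$, where the derivative is taken among scalar fields.

\Step1 The first chaos at a single scale. Let $b$ and the components of $\rho g$ be $\rho$-bumps, and let $V_\h=L_\h^{-1}\nabla\cdot g$. We claim that
\begin{equation}\label{chaos}
\Big\|J\Big(\int g\cdot\nabla Tb\Big)-\kappa\nabla V_\h\cdot\nabla b\Big\|_{L^2}\lesssim\rho^{(d-1)/2}.
\end{equation}
The derivative of the observable is $\nabla V\cdot\nabla Tb$, where $V=L^{-1}L_\h V_\h$. We use the first-order two-scale identity
\[
L(f+\phi_i\partial_if)=L_\h f-\nabla\cdot\big((a\phi_i-\sigma_i)\nabla\partial_if\big)
\]
and the corrector bound $\en{[(\phi,\sigma)]^2(x)}\lesssim\log(2+|x|)$ from \cite[Theorem 2]{GNO2}. For $f=V_\h$ and $f=b$ we have $|\nabla f|+\rho|\nabla^2f|\lesssim(1+|x|/\rho)^{-d}$. Moreover, $\|\nabla Tb-\nabla L^{-1}L_\h b\|_{L^2}\lesssim\rho^{d/2-1}$. The energy estimate therefore gives
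\[
\Big\langle\int|\nabla V-\Phi_i\partial_iV_\h|^2+|\nabla Tb-\Phi_i\partial_ib|^2\Big\rangle\lesssim\rho^{d-1}.
\]
Both $[\nabla Tb](x)$ and $[\Phi_i\partial_iV_\h](x)$ are $\Oh(1)$. By the Cauchy--Schwarz inequality, $c_0*\en{a'\nabla V\cdot\nabla Tb}$ thus differs from $\kappa\,c_0*(\nabla V_\h\cdot\nabla b)$ by at most $C\rho^{(d-1)/2}$ in $L^2$. Removing the last convolution costs $C\rho^{d/2-1}$. This proves \eqref{chaos}.

\Step2 An observable that is insensitive to the fields $\Psi_\alpha$. Let $m=N+1$ and fix $0\ne Q\in H_m$. Modulo constants in $x$ we have
\[
Q(x-y)=\sum_{m_i\le m}t_i(y)q_i(x),
\]
where $t_i$ is a homogeneous polynomial of degree $m-m_i$. Since $Q$ vanishes to order $N$ at the origin,
\begin{equation}\label{jet}
\sum_it_i(y)\,\partial^\alpha q_i(y)=0\qquad\text{for }1\le|\alpha|\le N.
\end{equation}
For a vector field $\zeta\in C_c^\infty(B_{1/8})$, to be chosen, and for dyadic $R\ge8$, let $\zeta_i=t_i\zeta$ and
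\[
I_R=\sum_iR^{1-m_i-d}\int\zeta_i(y/R)\cdot\nabla u_i(y)\,dy.
\]
By \eqref{weakX} and \eqref{jet}, $I_R=\Oh(\mu(R))$. In Steps 3 and 4 we find $\zeta$ such that
\begin{equation}\label{lowerI}
\|I_R\|_2\gtrsim\mu(R)\qquad\text{for large }R.
\end{equation}

Both steps use that the homogeneous field $\Theta=\nabla^2G\,\nabla Q$ is not a polynomial on $\R^d\setminus\{0\}$. Indeed, $\nabla^2G$ is a non-zero multiple of $|z|^{-d}(\mathrm{Id}-d\,z\otimes z/|z|^2)$, so $z\cdot\Theta$ is a non-zero multiple of $|z|^{-d}Q$. If this were a polynomial, $Q$ would agree on the unit sphere with a polynomial of degree $m-d$. But a spherical harmonic of degree $m$ is orthogonal to all such polynomials. Hence $\Theta$ has non-zero derivatives of every order.

\Step3 Proof of \eqref{lowerI} for odd $d$. Take $\zeta=e\,\partial^\alpha\zeta_0$ with $|\alpha|=m+1$. Here $e$ and $\alpha$ are such that $e\cdot\partial^\alpha\Theta(z_0)\ne0$ for some $|z_0|=\frac12$, and $\zeta_0\ge0$ is non-zero and supported close to the origin. Then $\int\zeta_i\cdot\nabla q_l=0$ for $m_l\le m_i$. By \eqref{compare} and \eqref{weakX}, this implies
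\[
R^{1-|s|-d}\int\zeta_i(\cdot/R)\cdot\nabla P_s=\Oh(R^{-1/2})\qquad\text{for }|s|\le m_i.
\]
We apply \eqref{splitX} to $u_i$ at radius $MR$, with $M$ large and dyadic. By \eqref{tail} and \eqref{Cs},
\[
I_R=\sum_iR^{1-m_i-d}\int\zeta_i(\cdot/R)\cdot\nabla T(\eta_{MR}q_i)+\Oh(M^{-1/2}R^{-d/2})+\Oh(C_MR^{-(d+1)/2}).
\]
By \eqref{chaos}, the first chaos of the sum equals $\kappa R^{-d}\theta(\cdot/R)$ on $B_R$, up to an error $C_MR^{-(d+1)/2}$ in $L^2$. Here $\theta=\sum_i\nabla(L_\h^{-1}\nabla\cdot\zeta_i)\cdot\nabla q_i$. Outside the support of $\zeta$, the definition of $t_i$ gives
\[
\theta(z)=\int\zeta(y)\cdot\Theta(z-y)\,dy=\big(\zeta_0*(e\cdot\partial^\alpha\Theta)\big)(z),
\]
so that $\theta(z_0)\ne0$. We conclude that
\[
R^{d/2}\|I_R\|_2\ge\kappa\|\theta\|_{L^2(B_1)}-CM^{-1/2}-C_MR^{-1/2}.
\]
Choosing first $M$ and then $R$ large gives \eqref{lowerI}.

\Step4 Proof of \eqref{lowerI} for even $d$. Take $\zeta=e\,\partial^\alpha\zeta_0$ with $|\alpha|=m-n-1$, $e\cdot\partial^\alpha\Theta\not\equiv0$ and $\int\zeta_0=1$. We apply \eqref{splitX} to $u_i$ at radius $R$. By Proposition \ref{P:T}~b), \eqref{jet}, \eqref{tail} and \eqref{Cs}, all terms except those with $|s|=m_i-n$ contribute $\Oh(R^{-n})$ to $I_R$. For the remaining ones, \eqref{linear} and \eqref{Gammasum} give
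\[
C_s(R)=\sum_{l:\,m_l=|s|}(u_l,W_s)\Gamma_{li}+\Oh(1),\qquad\Gamma_{li}:=\sum_{2\le\rho\le R}\Gamma_l(\chi_\rho q_i)=\Oh(\log^{1/2}R).
\]
Furthermore, $\sum_{|s|=m_l}(u_l,W_s)P_s=u_l-\pi_{m_l-1}u_l$. By \eqref{weakX} and \eqref{PW}, the gradient of this function is $\nabla q_l+\Ow(R^{m_l-3/2})$ in $B_R$. Therefore
\[
R^nI_R=-\sum_{m_l=m_i-n}\Big(\int\zeta_i\cdot\nabla q_l\Big)\Gamma_{li}+\Oh(1).
\]
By \eqref{chaos}, $J\Gamma_l(\chi_\rho q_i)=-\kappa\nabla v_{\h,l}\cdot\nabla(\chi_\rho q_i)$ up to an error $C\rho^{-1/2}$ in $L^2$. Summing over $\rho$, we find that on $\{2<|z|<R\}$, and up to a bounded error in $L^2$,
\[
R^nJI_R=\kappa\theta,\qquad\theta:=\sum_{m_l=m_i-n}\Big(\int\zeta_i\cdot\nabla q_l\Big)\nabla v_{\h,l}\cdot\nabla q_i.
\]

To identify $\theta$, we use the classical expansion $G(z-y)=G(z)+\sum_lq_l(y)v_{\h,l}(z)$ for $|y|<|z|$. It yields
\[
-\Theta(z-y)=\sum_{i,l}t_i(y)\nabla q_l(y)\,(\nabla v_{\h,l}\cdot\nabla q_i)(z).
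\]
The terms with $m_l=m_i-n$ are exactly those of degree $|\alpha|$ in $y$. Hence $\theta=-e\cdot\partial^\alpha\Theta$. This function is non-zero and homogeneous of degree $-\frac d2$. So $\int_{2<|z|<R}\theta^2\gtrsim\log R$, and \eqref{lowerI} follows.

\Step5 Proof of i). By \eqref{lowerI}, the bound $I_R=\Oh(\mu(R))$ and the Paley--Zygmund inequality, there is $c>0$ such that $|I_R|\ge c\mu(R)$ with probability at least $c$, for each large $R$. So the event $\{I_R=o(\mu(R))\}$ has probability at most $1-c$.

Let $\mathcal E$ be the set of realizations for which fields $\Psi_\alpha$ as in i) exist. Consider such a realization, and let $u_i'$ be the function that corresponds to $q_i$. Define $I_R'$ like $I_R$, with $u_i'$ in place of $u_i$. By \eqref{jet}, the terms with $\Psi_\alpha$ cancel in $I_R'$, so that $I_R'=o(\mu(R))$.

We discard a null set, so that the Borel--Cantelli lemma applies to \eqref{weakX} along dyadic scales. The weak convergence required in i) then means that $u_i'-u_i$ is a linear combination of the $u_l$ with $m_l<m_i$. By \eqref{weakX} again,
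\[
I_R'=I_R+\Lambda(1/R)+o(\mu(R))
\]
for some polynomial $\Lambda$. Both $I_R$ and $I_R'$ are $o(R^{1-n})$. Hence $\Lambda(1/R)=O(R^{-n})=o(\mu(R))$, and so $I_R=o(\mu(R))$.

Thus $\mathcal E$ has outer probability at most $1-c$. The set $\mathcal E$ is invariant under shifts, because a shifted harmonic polynomial differs from the original by harmonic polynomials of lower degree. Its measurable hull is therefore invariant up to null sets, and it has probability zero by ergodicity.

\Step6 Proof of ii). Let $D=B_{\delta|y|}(y/2)$ with $\delta<\frac18$ small. For large $|y|$, the variable $\en{F_y\,|\,\mathcal F_y}$ is independent of the noise in $D$, so its first chaos vanishes there. It is thus enough to show that $JF_y\gtrsim|y|^{-2d}$ on $D$.

We have $\partial F_y/\partial a=\nabla V\cdot\nabla V^y$, where $V^y=L^{-1}\nabla\cdot g(\cdot-y)$. Let $\Xi_j(x)=\int g(\cdot-x)\cdot\Phi_j$; this is a stationary field with mean $\bar g_j:=\int g_j$. For $z\in D$, Corollary \ref{C:multi} gives
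\[
[\nabla V-\Xi_j(0)\,\Phi_i\,\partial_{ij}G](z)=\Oh(|y|^{-d-1/2}),
\]
and likewise for $V^y$, with $\Xi_j(y)$ and $G(\cdot-y)$. Each of the variables $\Xi(0)$, $\Xi(y)$ and $c_0*(a'\Phi_i\cdot\Phi_j)(z)$ can be approximated in $L^3(\Omega)$ by a function of the noise in a ball of fixed radius around its base point. Hence the expectation of their product factorizes as $|y|\uparrow\infty$. Uniformly for $z\in D$,
\[
JF_y(z)=\kappa\,\nabla^2G(z)\bar g\cdot\nabla^2G(z-y)\bar g+o(|y|^{-2d}).
\]
The matrix $\nabla^2G$ is even and invertible. So at $z=y/2$ the main term is $\kappa|\nabla^2G(y/2)\bar g|^2\gtrsim|y|^{-2d}$. By homogeneity, this bound persists on $D$ if $\delta$ is small enough.
\end{proof}

\end{document}
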